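\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{propn}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{question}[thm]{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sub}{\subseteq}
\newcommand{\wt}{\widetilde}

\begin{document}

\title{Continuous images of homogeneous continua}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Is every metric continuum a continuous image of a homogeneous one? I show
that the answer is no. Counterexamples include the spirals around the circle
and the triod, a countable fan, and the pseudo-circle. Behind the examples
lie three general theorems. A compactification of the ray is such an image if
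and only if it is an image of the pseudo-arc. The same holds for a
hereditarily indecomposable continuum in the plane. Finally, every
hereditarily indecomposable image of a homogeneous continuum, planar or not,
is tree-like.
\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

A \textbf{continuum} is a nonempty compact connected metric space. It is
\textbf{homogeneous} if its homeomorphisms act transitively on it. Call a
continuum a \textbf{homogeneous image} if some homogeneous continuum can be
mapped continuously onto it.

Homogeneous images are plentiful. Every locally connected continuum is an
image of the circle. The pseudo-arc is homogeneous~\cite{Bing48}, and its
images, the \textbf{weakly chainable} continua, include all arc-like
continua~\cite{Fea,Lel,Mio}. If connectedness is dropped, the Cantor set
alone maps onto everything. Waraszkiewicz~\cite{War} proved that no single
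continuum maps onto all continua, but this does not rule out choosing a
different homogeneous continuum for each target.

So, is every continuum a homogeneous image? The question is an old one. It is
credited to Fugate in the problem list~\cite{Lew}, with the spiral around a
triod as a test case, and it is also associated with Aarts; see~\cite{Pra}.
(These attributions are from memory.) I know of no earlier answer.

The answer is negative, and for two classes of continua we can say exactly
which members are homogeneous images. The first class consists of the
compactifications of the ray, with arbitrary remainder. The Ray Theorem
(\S\ref{sec:rays}) says that such a space is a homogeneous image just when it
is weakly chainable, and gives an elementary test for this. The spiral around
a triod fails the test. So does a suitable spiral around any locally
connected continuum other than a point or an arc. A related argument produces
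an arcwise connected counterexample (\S\ref{sec:examples}).

Next come the hereditarily indecomposable continua. Rogers~\cite{Rog} proved
that the homogeneous ones are tree-like. Boro\'nski, Prier, Smith and
Sturm~\cite{BPSS} recently obtained the same conclusion when the surjective
self-maps act transitively. In \S\ref{sec:hi}, I obtain it for all
hereditarily indecomposable homogeneous images, with no assumption on their
self-maps. In the plane there is again an exact answer: a hereditarily
indecomposable plane continuum is a homogeneous image just when it is weakly
chainable (\S\ref{sec:plane}). This uses a lifting theorem of Hoehn and
Oversteegen~\cite{HO16}.

Throughout, the homogeneous continuum is metrizable but otherwise arbitrary.
It need not be planar, finite-dimensional or indecomposable.

\section{Flexible maps and parallel paths}
\label{sec:tools}

Maps are continuous, and the distance between two maps is the supremum
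distance. A subset of $X$ is \textbf{$\eta$-dense} if each point of $X$ is at
distance less than $\eta$ from it. We use the following classical facts of
continuum theory and plane topology~\cite{Kur,Nad}.
\begin{description}
\item[F1] (Boundary bumping.) If $F$ is a proper closed subset of a
continuum, every component of $F$ meets the boundary of $F$.
\item[F2] (Cut wires.) If no subcontinuum of a compact metric space $E$ meets
both of two given closed subsets, then $E$ is a union of two disjoint closed
sets, one containing each. Consequently, if a continuum is mapped onto an
interval, every closed subinterval is the image of a subcontinuum.
\item[F3] In a rectangle, a continuum joining two opposite sides meets every
continuum joining the other two. If a relatively open subset contains no path
joining two given opposite sides, its complement contains a continuum joining
the other two.
\item[F4] Two distinct components of a compact plane set are separated by a
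simple closed curve missing the set.
\end{description}

Homogeneity will be used only through one property. A surjection
$f\colon H\to X$ of continua is \textbf{flexible} if for each $\eps>0$ there
is $\delta>0$ such that, whenever $z,z'\in H$ and $d(z,z')<\delta$, there is
a map $f'\colon H\to X$ with
\[
d(f,f')<\eps, \qquad f'(z)=f(z').
\]
We then say that $\delta$ \textbf{serves} $\eps$.

\begin{lemma}\label{lemma:effros}
Every map from a homogeneous continuum onto a continuum is flexible.
\end{lemma}

\begin{proof}
Effros' theorem~\cite{Eff,Anc} implies that if $H$ is a homogeneous continuum
and $\eta>0$, there is $\delta>0$ such that any two points $z,z'$ with
$d(z,z')<\delta$ satisfy $h(z)=z'$ for some homeomorphism $h$ of $H$ with
$d(h,\mathrm{id})<\eta$. Choose $\eta$ by uniform continuity of $f$, and put
$f'=fh$.
\end{proof}

A flexible map need not be open. The next lemma is a substitute for openness.

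\begin{lemma}[Targets]\label{lemma:targets}
Let $f\colon H\to X$ be flexible and $\eps>0$. There are nonempty open sets
$O_1,\ldots,O_m\sub X$ with the following property. For each $x\in X$ there
exist $z\in f^{-1}(x)$ and an index $i$ such that every point of $O_i$ is of
the form $f'(z)$ for some map $f'\colon H\to X$ with $d(f,f')<\eps$.
\end{lemma}

\begin{proof}
Let $\delta$ serve $\eps$, and cover $H$ by finitely many closed sets of
diameter less than $\delta$. Let $F_1,\ldots,F_m$ be those whose images have
nonempty interior, and let $O_i$ be the interior of $f(F_i)$. The remaining
images have nowhere dense union, so the closed set $\bigcup_i f(F_i)$ is all
of $X$. Given $x$, choose $i$ and $z\in F_i$ with $f(z)=x$. Each point of
$O_i$ is $f(z')$ for some $z'\in F_i$, and flexibility applies.
\end{proof}

We also need a way of recognizing weakly chainable continua. A \textbf{path}
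is a map defined on a nondegenerate compact interval. Paths
$\gamma\colon J\to E$ and $\gamma'\colon J'\to E$ in a metric space $E$ are
\textbf{$\eps$-parallel} if some component of the open set
\[
\{(s,t)\in J\times J' : d(\gamma(s),\gamma'(t))<\eps\}
\]
meets all four sides of $J\times J'$. The following lemma is a variant of the
criteria of Lelek and Fearnley~\cite{Lel,Fea}.

\begin{lemma}[Parallel paths]\label{lemma:parallel}
Let $X$ be a continuum in a complete metric space $E$, and let
$\gamma_k\colon J_k\to E$ $(k\geq1)$ be paths whose images converge to $X$ in
the Hausdorff metric. If $\gamma_k$ and $\gamma_{k+1}$ are $2^{-k}$-parallel
for all $k$, then $X$ is weakly chainable.
\end{lemma}

\begin{proof}
We use the mountain climbing theorem~\cite{SZ} in this form: if $u$ and
$\beta$ are piecewise linear surjections from compact intervals onto the same
interval, there are piecewise linear surjections $p,q$ from $[0,1]$ onto
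their domains with $up=\beta q$. (The usual statement assumes that $u$ and
$\beta$ preserve endpoints. This can be arranged by precomposing each with a
piecewise linear surjection.)

By hypothesis, there are piecewise linear surjections
$\beta_k\colon[0,1]\to J_k$ and $\alpha_k\colon[0,1]\to J_{k+1}$ with
$d(\gamma_k\beta_k,\gamma_{k+1}\alpha_k)<2^{-k}$. Start with a linear
surjection $u_1\colon[0,1]\to J_1$. Given a piecewise linear surjection
$u_k\colon[0,1]\to J_k$, choose $p_k,q_k$ as above with
$u_kp_k=\beta_kq_k$, and put $u_{k+1}=\alpha_kq_k$. Then
\[
d(\gamma_ku_kp_k,\ \gamma_{k+1}u_{k+1})<2^{-k}.
\]
Let $Z$ be the inverse limit of the maps $p_k$. Its projections $\pi_k$ are
surjective. The maps $\gamma_ku_k\pi_k\colon Z\to E$ converge uniformly and
have images $\gamma_k(J_k)$, so their limit has image $X$. Finally, $Z$ is
arc-like, and is therefore an image of the pseudo-arc~\cite{Fea,Lel,Mio}.
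\end{proof}

\section{Compactifications of the ray}
\label{sec:rays}

Fix a continuum $X$ and an embedding $r\colon[0,\infty)\to X$ with dense
image. The image is locally compact, hence open in $X$. Its complement is the
\textbf{remainder}. Write
\[
\Omega(\eps,N,M)=\{(s,t)\in[0,N]\times[0,M] : d(r(s),r(t))<\eps\}.
\]
Informally, condition~(\ref{item:follow}) below says that a walker can go
arbitrarily far along the ray while staying close to a companion who never
passes $r(M)$. Both are allowed to backtrack.

\begin{thm}[Ray Theorem]\label{thm:ray}
The following are equivalent:
\begin{enumerate}
\item\label{item:image} $X$ is a homogeneous image;
\item\label{item:follow} for each $\eps>0$ there is $M>0$ such that for every
$N\geq1$, some path in $\Omega(\eps,N,M)$ joins $(0,0)$ to
$\{N\}\times[0,M]$;
\item\label{item:wc} $X$ is weakly chainable.
\end{enumerate}
\end{thm}

\begin{proof}
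\textbf{(\ref{item:image})$\Rightarrow$(\ref{item:follow})}
Take a flexible map $f\colon H\to X$ and a point $v\in f^{-1}(r(0))$. For
each integer $n\geq1$, let $C_n$ be the component of $v$ in $f^{-1}(r[0,n])$.
Since $r[0,n)$ is open, F1 gives $z_n\in C_n$ with $f(z_n)=r(n)$. Let $z$ be
a cluster point of $(z_n)$. Then $f(z)$ lies in the remainder.

Let $\eps>0$. Choose $s_1\in(0,1]$ such that $r[0,s_1]$ has diameter less
than $\eps$. Then choose $\eps'\in(0,\eps]$ such that the $\eps'$-ball about
$r(0)$ lies in $r[0,s_1)$. By flexibility, there are an integer $M$ and a map
$f'\colon H\to X$ with
\[
d(f,f')<\eps', \qquad f'(z_M)=f(z).
\]
In particular, $f'(v)=r(s_0)$ for some $s_0<s_1$.

Now let $N\geq1$. The closed subset $C_M\cap f'^{-1}(r[0,N])$ of $C_M$
contains $v$ but not $z_M$. By F1, its component $D$ through $v$ contains a
point that $f'$ sends to $r(N)$. The image of $D$ under
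$(r^{-1}f',\,r^{-1}f)$ is thus a connected subset of $\Omega(\eps,N,M)$
containing $(s_0,0)$ and meeting $\{N\}\times[0,M]$. The segment from $(0,0)$
to $(s_0,0)$ also lies in $\Omega(\eps,N,M)$. Components of an open subset of
a rectangle are path-connected, so (\ref{item:follow}) holds.

\medskip\noindent
\textbf{(\ref{item:follow})$\Rightarrow$(\ref{item:wc})}
Choose $M_k$ as in (\ref{item:follow}) for $\eps=2^{-k}$. Enlarging these
numbers, we may assume that $1\leq M_1<M_2<\cdots$ and $M_k\to\infty$. The
component of $(0,0)$ in $\Omega(2^{-k},M_{k+1},M_k)$ meets the side
$\{M_{k+1}\}\times[0,M_k]$. It also contains the diagonal from $(0,0)$ to
$(M_k,M_k)$, so it meets all four sides. Apply Lemma~\ref{lemma:parallel} to
the restrictions of $r$ to the intervals $[0,M_k]$.

\medskip\noindent
\textbf{(\ref{item:wc})$\Rightarrow$(\ref{item:image})}
The pseudo-arc is homogeneous~\cite{Bing48}.
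\end{proof}

\begin{cor}[Spirals]\label{cor:spiral}
Let $w\colon\R\to X$ be a map of period $2\ell>0$ such that
$w(t)\neq w(t+\ell)$ for all $t$. If $d(r(t),w(t))\to0$ as $t\to\infty$, then
$X$ is not a homogeneous image.
\end{cor}

\begin{proof}
Let $\eta=\min_t d(w(t),w(t+\ell))>0$, and choose $b\geq0$ such that
$d(r(t),w(t))<\eta/3$ for $t\geq b$. Take a positive $\eps<\eta/3$ that is
smaller than the distance between the disjoint compact sets $r[0,b]$ and
$X\setminus r[0,b+1)$.

Suppose that $M$ is as in Theorem~\ref{thm:ray}(\ref{item:follow}). Take
$N>M+b+1+2\ell$ and a path as in that condition. Consider the part of the
path from the last point at which $s=b+1$ onwards. There $s\geq b+1$, so
$t>b$, so $d(w(s),w(t))<\eta$. Hence $s-t$ avoids $\ell+2\ell\Z$, and varies
by less than $2\ell$. But $s-t$ starts below $1$ and ends at a value of at
least $N-M>1+2\ell$, a contradiction.
\end{proof}

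\section{Examples}
\label{sec:examples}

\begin{example}[Circle]
The closure of the ray $r(t)=(1+\frac1{1+t})e^{2\pi it}$ in $\C$ is not a
homogeneous image: take $w(t)=e^{2\pi it}$ in Corollary~\ref{cor:spiral}.

More generally, Bellamy~\cite{Bel} proved that a compactification of the ray
with remainder a circle is weakly chainable if and only if the winding
numbers of the subarcs of the ray are bounded. By the Ray Theorem, the same
condition characterizes the homogeneous images among these spaces.
\end{example}

\begin{example}[Triod]\label{eg:triod}
Let $T$ consist of three unit intervals, the legs, joined at a common
endpoint, with the path metric. Let $w\colon\R\to T$ have unit speed, and on
$[2j,2j+2]$ run from the centre to the tip of leg $j \bmod 3$ and back. Then
$w$ has period $6$, and
\begin{equation}\label{eq:antipodal}
d(w(t),w(t+3))=1\qquad\text{for all }t.
\end{equation}
By symmetry, it is enough to check this for $t\in[0,2]$. The two points then
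lie on different legs. Their distances from the centre are $t$ and $1-t$ if
$t\leq1$, and $2-t$ and $t-1$ if $t\geq1$.

The usual spiral around a triod is the tree-like plane continuum formed by
$T$ and a ray asymptotic to $w$. By Corollary~\ref{cor:spiral}, it is not a
homogeneous image.
\end{example}

\begin{example}[Locally connected remainders]
Let $Y$ be a locally connected continuum other than a point or an arc. The
complement of the diagonal in $Y\times Y$ is connected~\cite{Eil}, hence
path-connected. Also, $Y$ is a finite union of proper locally connected
subcontinua $Y_i$. Choosing $y_i\notin Y_i$, each set $Y_i\times\{y_i\}$ is
the image of a path in that complement. So the complement contains a path
$(u,v)$ on $[0,1]$, from some $(x,y)$ to $(y,x)$, with $u$ surjective.

Let $w$ be the map of period $2$ that runs through $u$ and then $v$. Then
$w(t)\neq w(t+1)$ for all $t$. The closure of the ray
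$t\mapsto(w(t),\frac1{1+t})$ in $Y\times[0,1]$ therefore has remainder $Y$
and is not a homogeneous image.
\end{example}

None of these spaces is arcwise connected. The next one is.

\begin{example}[A countable fan]
Take $T$ and $w$ as in Example~\ref{eg:triod}, and distinct unit vectors
$e_1,e_2,\ldots\in\R^2$. In $T\times\R^2$, with the sum metric, put
\[
a_n(t)=(w(t),\,tn^{-2}e_n)\quad(0\leq t\leq n),
\qquad
X=(T\times\{0\})\cup\bigcup_{n\geq1}a_n[0,n].
\]
Then $X$ is a continuum made of countably many arcs meeting only at their
common endpoint $(w(0),0)$. Each set $a_n(0,n]$ is open in $X$. Projecting
all but finitely many of the arcs into $T\times\{0\}$ shows that $X$ is
tree-like.

Suppose that $f\colon H\to X$ is flexible. For each $k\geq1$, let $C_k$ be a
component of $f^{-1}(a_{2k}[k,2k])$ containing a point over the tip
$a_{2k}(2k)$. By F1, it also contains a point $z_k$ over $a_{2k}(k)$. Using a
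convergent subsequence of $(z_k)$, we find $k\geq6$, $l\geq k+6$ and a map
$f'\colon H\to X$ with
\[
d(f,f')<1,\qquad f'(z_l)=f(z_k)=a_{2k}(k).
\]
Let $D$ be the component of $z_l$ in $C_l\cap f'^{-1}(a_{2k}[0,2k])$. On $D$
define $s=a_{2k}^{-1}f'$ and $t=a_{2l}^{-1}f$. Then $d(w(s),w(t))<1$, so by
(\ref{eq:antipodal}) the function $s-t$ avoids $3+6\Z$. Its value at $z_l$ is
$k-l$, so
\[
s>t+k-l-6\qquad\text{on }D.
\]
Since $t\geq l$, this gives $s>0$ on $D$, and F1 forces $D=C_l$. But then $D$
has a point at which $t=2l$, and there $s>k+l-6\geq2k$. This is impossible,
so $X$ is not a homogeneous image.
\end{example}

\section{Hereditarily indecomposable continua}
\label{sec:hi}

A continuum is \textbf{hereditarily indecomposable} if any two subcontinua
that meet are nested. The \textbf{composant} of a point is the union of the
proper subcontinua containing it. In a nondegenerate hereditarily
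indecomposable continuum, the composants are dense, pairwise disjoint, and
uncountable in number~\cite{Nad}. We also use a theorem of Cook~\cite{Cook}.
\begin{description}
\item[F5] If $f$ maps a continuum onto a hereditarily indecomposable
continuum $Y$, and $A$ is a subcontinuum of $Y$, then $f$ maps every
component of $f^{-1}(A)$ onto $A$.
\end{description}

A \textbf{graph} is a compact connected one-dimensional polyhedron, and a map
is \textbf{essential} if it is not null-homotopic. The use of covering spaces
in the next proof goes back to Rogers~\cite{Rog}. Its last step is close to
an argument in~\cite{BPSS}.

\begin{propn}\label{propn:inessential}
Let $X$ be a hereditarily indecomposable homogeneous image. Then no
subcontinuum of $X$ has an essential map to a graph.
\end{propn}

\begin{proof}
Suppose that $g\colon K\to G$ is such a map. A map to a graph that is
null-homotopic on a compact set is null-homotopic on a neighbourhood of it.
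So by Zorn's lemma, we may assume that $g$ is null-homotopic on every proper
subcontinuum of $K$. Extend $g$ over a closed neighbourhood of $K$ in $X$.

Give $G$ a path metric in which every circuit has length greater than $10$,
and let $\pi\colon\wt G\to G$ be the universal covering. Thus $\wt G$ is a
locally finite tree. A compact subtree $S$ has a \textbf{centre} $o$, the
midpoint of any longest arc in $S$, and a \textbf{radius} $\rho$, half the
length of that arc. For every $p\in\wt G$,
\begin{equation}\label{eq:centre}
\max_{q\in S}d(p,q)=\rho+d(p,o).
\end{equation}

Choose $\eps>0$ such that whenever $x\in K$, $x'\in X$ and $d(x,x')<\eps$,
the point $g(x')$ is defined and $d(g(x),g(x'))<1$. Take a flexible map
$f\colon H\to X$, let $\delta$ serve $\eps$, and cover $H$ by $m$ sets of
diameter less than $\delta$.

\medskip\noindent\textbf{Claim.}
If $A$ is a proper subcontinuum of $K$ and $\wt g\colon A\to\wt G$ lifts
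$g|_A$, then the subtree $S=\wt g(A)$ has radius $\rho\leq2m$.

\medskip\noindent\textbf{Proof.}
Let $o$ be the centre of $S$. By F5 there is a continuum $C\sub H$ with
$f(C)=A$. Put $u=\wt gf\colon C\to S$.

Take $z,z'\in C$ with $d(z,z')<\delta$, and a map $f'$ with $d(f,f')<\eps$
and $f'(z)=f(z')$. On $C$, the maps $gf$ and $gf'$ are homotopic along
shortest paths. Hence $gf'|_C$ has a lift $u'$ with $d(u,u')<1$. Choose a
deck transformation $\theta$ with $\theta u'(z)=u(z')$. Let $C'$ be the
component of $z$ in $C\cap f'^{-1}(A)$. By uniqueness of lifts,
\[
\theta u'=\wt gf'\qquad\text{on }C'.
\]

The continua $A$ and $f'(C)$ meet, so they are nested. If $f'(C)\sub A$ then
$C'=C$, and $\theta S$ lies in the $1$-neighbourhood of $S$. If
$A\sub f'(C)$ then $f'(C')=A$ by F5, and $S$ lies in the $1$-neighbourhood of
$\theta S$. The two subtrees have the same radius, so in either case
(\ref{eq:centre}) gives $d(o,\theta o)\leq1$. As
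$d(u(z'),o)=d(u'(z),\theta^{-1}o)$, it follows that
\[
|d(u(z'),o)-d(u(z),o)|\leq2.
\]
The function $d(u(\cdot),o)$ maps $C$ onto $[0,\rho]$. We have just shown
that this interval is covered by $m$ sets of diameter at most $2$. The claim
follows.

\medskip
Consider the covering space
$\wt K=\{(x,p)\in K\times\wt G : g(x)=\pi(p)\}$ of $K$. The preimage in
$\wt K$ of a proper subcontinuum $A$ is a disjoint union of relatively clopen
sheets, the graphs of the lifts of $g|_A$. For $(x,p)\in\wt K$, let
$\Gamma(x,p)$ be the closure of the union of the sheets through $(x,p)$,
taken over all proper subcontinua containing $x$. This set is connected, and
the claim shows that it is compact. It projects onto $K$, since the composant
of $x$ is dense.

We may therefore choose a minimal continuum $\Gamma\sub\wt K$ projecting onto
$K$. By F5, $\Gamma$ contains every sheet that it meets. So by minimality,
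$\Gamma=\Gamma(x,p)$ for all $(x,p)\in\Gamma$. Suppose that $(x,p)$ and
$(x,\theta p)$ both lie in $\Gamma$, where $\theta$ is a deck transformation.
Then $\theta\Gamma=\Gamma(x,\theta p)=\Gamma$, so the points $\theta^np$ form
a bounded set. The deck group is torsion-free and acts properly
discontinuously, so $\theta=1$.

Hence $\Gamma\to K$ is a homeomorphism, and $g|_K$ lifts to the tree $\wt G$.
This contradicts its being essential.
\end{proof}

\begin{thm}[Tree-likeness]\label{thm:treelike}
Every hereditarily indecomposable homogeneous image is tree-like.
\end{thm}

\begin{proof}
Let $X$ be such a continuum, which we may assume to be nondegenerate. Take a
map from a closed subset of $X$ to the circle. By
Proposition~\ref{propn:inessential}, it is null-homotopic on each component.
It is therefore null-homotopic, and so extends over $X$. This extension
property says that $\dim X\leq1$. Case and Chamberlin~\cite{CC} proved that a
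one-dimensional continuum with no essential map to a graph is tree-like, so a
second application of the proposition completes the proof.
\end{proof}

\begin{example}[Pseudo-circle]
Bing's pseudo-circle~\cite{Bing51a} is hereditarily indecomposable and
separates the plane, so it is not a homogeneous image. Nor is any
hereditarily indecomposable continuum of dimension at least $2$. Such
continua exist in all these dimensions~\cite{Bing51b}.
\end{example}

\section{The plane}
\label{sec:plane}

\begin{thm}[Plane Theorem]\label{thm:plane}
A hereditarily indecomposable plane continuum is a homogeneous image if and
only if it is weakly chainable.
\end{thm}

As before, one direction is the homogeneity of the pseudo-arc. For the other,
fix a nondegenerate hereditarily indecomposable homogeneous image $X\sub\C$
and a flexible map $f\colon H\to X$.

For $0<\eta<\frac14\mathrm{diam}\,X$, an \textbf{$\eta$-model} consists of an
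$\eta$-dense subcontinuum $K$ of $X$, a map $\tau$ from $K$ onto an interval
$J$, and a map $\gamma\colon J\to\C$ such that
\[
|\gamma\tau(x)-x|<\eta\qquad\text{for all }x\in K.
\]
The bound on $\eta$ ensures that $J$ is nondegenerate. We show first that
models exist, and then that any two sufficiently fine models have parallel
paths.

For existence, we trap a subcontinuum in a narrow strip between two paths.
Such strips were introduced by Oversteegen and Tymchatyn~\cite{OT}. The
passage from a strip to a map onto an interval follows Hoehn and
Oversteegen~\cite{HO20}, and rests on their lifting
theorem~\cite[Theorem~20]{HO16}:
\begin{description}
\item[F6] Let $K$ be a hereditarily indecomposable continuum and
$g\colon K\to G$ a map to a graph. Let $M\sub G\times(0,1)$ separate
$G\times\{0\}$ from $G\times\{1\}$ in $G\times[0,1]$. Then for every open set
$U\supseteq M$ and every $\sigma>0$, there is a map
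$(g',\tau)\colon K\to U$ with $d(g,g')<\sigma$.
\end{description}

\begin{lemma}\label{lemma:models}
There is an $\eta$-model for every $\eta$ with
$0<\eta<\frac14\mathrm{diam}\,X$.
\end{lemma}

\begin{proof}
Choose a proper $\eta/2$-dense subcontinuum $L$ of $X$, and points $x_0,x_1$
in different composants of $L$. Let $D_0,D_1$ be the closed discs of radius
$\sigma$ about $x_0,x_1$. We take $\sigma<\eta/4$ so small that
\begin{itemize}
\item $D_0$ and $D_1$ are disjoint;
\item the $\sigma$-neighbourhood of $L$ does not contain $X$;
\item every subcontinuum of $X$ that lies in this neighbourhood and meets
both discs is $\eta$-dense.
\end{itemize}
The last condition can be met because, as $\sigma\to0$, any Hausdorff limit
of such subcontinua is a subcontinuum of $L$ containing $x_0$ and $x_1$, and
is therefore $L$.

Apply Lemma~\ref{lemma:targets} with $\eps=\sigma$ and $x=x_0$. Every
nonempty open subset of $X$ meets every composant. So we obtain
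$c_0\in f^{-1}(x_0)$ and maps $f_1,f_2,f_3\colon H\to X$ with
$d(f,f_i)<\sigma$, such that the points $f_i(c_0)$ lie in three different
composants. Let $C$ be the component of $c_0$ in $f^{-1}(L)$. By F5, it
contains a point $c_1$ over $x_1$. The continua $L_i=f_i(C)$ are proper
subcontinua of $X$, so they are pairwise disjoint.

Let $P$ be the plane with the interiors of $D_0$ and $D_1$ removed. For
$x\in P\setminus L_i$, the function $y\mapsto y-x$ has a continuous argument
on $L_i$, by Proposition~\ref{propn:inessential}. Define $\Theta_i(x)$ to be
the total change in $\arg(y-x)$ as $y$ goes straight from $x_0$ to
$f_i(c_0)$, then through $L_i$ to $f_i(c_1)$, then straight to $x_1$. The
middle term means the difference between the values of a continuous argument
on $L_i$ at these two points. Then $\Theta_i$ is a continuous branch of
\begin{equation}\label{eq:arg}
\arg\frac{x_1-x}{x_0-x}
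\end{equation}
on $P\setminus L_i$. In particular, each difference $\Theta_j-\Theta_k$ takes
values in $2\pi\Z$ and is locally constant where it is defined.

\medskip\noindent\textbf{Claim.}
For some ordering $i,j,k$ of $1,2,3$, there is a continuum
$K\sub L_i\cap P$ that meets both discs and on which
$\Theta_j\neq\Theta_k$.

\medskip\noindent\textbf{Proof.}
Let $E_i$ be the set of points of $L_i\cap P$ at which the other two branches
differ. It is compact. Put $E=E_1\cup E_2\cup E_3$. Define $\Theta$ on
$P\setminus E$ as follows. Off $L_1\cup L_2\cup L_3$, it is the median of
$\Theta_1,\Theta_2,\Theta_3$. On $L_i$, it is the common value of the other
two branches $\Theta_j$ and $\Theta_k$. Near any point of
$(L_i\cap P)\setminus E$ we have $\Theta_j=\Theta_k$, and hence
$\Theta=\Theta_j$. So $\Theta$ is a continuous branch of (\ref{eq:arg}) on
$P\setminus E$.

If no subcontinuum of $E$ met both discs, then by F2 the discs would lie in
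different components of $E\cup D_0\cup D_1$. By F4, some simple closed curve
in $P\setminus E$ would separate $x_0$ from $x_1$. But (\ref{eq:arg}) has no
continuous branch on such a curve. So some subcontinuum $K$ of $E$ meets both
discs. It lies in a single $E_i$, which proves the claim.

\medskip
By the choice of $\sigma$, the continuum $K$ is $\eta$-dense. Fix $x\in K$.
Take a finite sequence of points of $C$ from $c_0$ to $c_1$ with small steps.
Let $\gamma_j,\gamma_k\colon[0,1]\to\C$ interpolate linearly between the
images of these points under $f_j$ and $f_k$, using the same parameter
values. Then $d(\gamma_j,\gamma_k)<2\sigma$. If the steps are small enough,
both paths miss $K$, and the changes in $\arg(y-x)$ along them agree with
those through $L_j$ and $L_k$ respectively.

Write $S_t$ for the segment between $\gamma_j(t)$ and $\gamma_k(t)$. Let
$\Lambda_t$ be the loop that runs along $\gamma_j|_{[0,t]}$, across $S_t$,
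back along $\gamma_k|_{[0,t]}$, and across $S_0$. The segments $S_0$ and
$S_1$ lie in the interiors of $D_0$ and $D_1$. So $\Lambda_1$ misses $K$, and
its winding number about $x$ is
\[
(\Theta_j(x)-\Theta_k(x))/2\pi\neq0.
\]
Since $K$ is connected, $\Lambda_1$ has nonzero winding number about every
point of some neighbourhood $O$ of $K$ disjoint from $\Lambda_1$.

Take a fine square grid, and let $G\sub O$ be the union of the boundaries of
the closed squares meeting $K$. As $K$ has empty interior, each of these
squares has an interior point outside $K$. Radial projection from such points
gives a map $g\colon K\to G$ that moves points by less than $\sigma$. Put
\[
M=\{(y,t)\in G\times[0,1] : y\in S_t\}.
\]
This is a compact subset of $G\times(0,1)$. On its complement, the winding
number of $\Lambda_t$ about $y$ is a locally constant function of $(y,t)$. It
vanishes when $t=0$ and is nonzero when $t=1$. So $M$ separates
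$G\times\{0\}$ from $G\times\{1\}$.

Apply F6 with $U=\{(y,t) : |y-\gamma_j(t)|<2\sigma\}$. The resulting map
$\tau\colon K\to[0,1]$ satisfies $|\gamma_j\tau(y)-y|<4\sigma<\eta$ for all
$y\in K$. Thus $K$, $\tau$ and $\gamma_j|_{\tau(K)}$ form an $\eta$-model.
\end{proof}

\begin{lemma}\label{lemma:modelsparallel}
For each $\eps>0$ there is $\eta>0$ such that the paths of any two
$\eta$-models are $\eps$-parallel.
\end{lemma}

\begin{proof}
Take $O_1,\ldots,O_m$ from Lemma~\ref{lemma:targets}, applied to $\eps/3$.
Choose $\eta<\min\{\eps/3,\frac14\mathrm{diam}\,X\}$ so small that every
$\eta$-dense subset of $X$ meets every $O_i$.

Let $(K,\tau,\gamma)$ and $(K',\tau',\gamma')$ be $\eta$-models, with
intervals $J$ and $J'$. Suppose that $\gamma$ and $\gamma'$ are not
$\eps$-parallel. By F3, there is a continuum
\[
Z\sub\{(s,t)\in J\times J' : |\gamma(s)-\gamma'(t)|\geq\eps\}
\]
projecting onto one of the two factors, say $J$. Let $J''\sub J'$ be its
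other projection. By F2, there is a subcontinuum $B$ of $K'$ with
$\tau'(B)=J''$.

Since $K$ meets every $O_i$, there are a point $z\in f^{-1}(B)$ and a map
$f'\colon H\to X$ with $d(f,f')<\eps/3$ and $f'(z)\in K$. Let $C$ be the
component of $z$ in $f^{-1}(B)$, and $C'$ the component of $z$ in
$C\cap f'^{-1}(K)$. Consider the continuum
\[
W=(\tau f',\,\tau'f)(C')\sub J\times J''.
\]
The continua $K$ and $f'(C)$ are nested. If $f'(C)\sub K$ then $C'=C$, and
$f(C')=B$ by F5, so $W$ projects onto $J''$. If $K\sub f'(C)$ then
$f'(C')=K$ by F5, so $W$ projects onto $J$.

Now $Z$ projects onto both $J$ and $J''$, so in either case $Z$ meets $W$.
This follows from F3, and is trivial if $J''$ is a point. But for every
$c\in C'$,
\[
|\gamma\tau f'(c)-\gamma'\tau'f(c)|<\eta+|f'(c)-f(c)|+\eta<\eps,
\]
so $W$ misses $Z$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:plane}]
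Choose numbers $\eta_k$ decreasing to $0$ such that $\eta_k$ satisfies
Lemma~\ref{lemma:modelsparallel} for $\eps=2^{-k}$. By
Lemma~\ref{lemma:models}, there is an $\eta_k$-model; let $\gamma_k$ be its
path. An $\eta_{k+1}$-model is also an $\eta_k$-model, so $\gamma_k$ and
$\gamma_{k+1}$ are $2^{-k}$-parallel. The image of $\gamma_k$ is within
$2\eta_k$ of $X$ in the Hausdorff metric. By Lemma~\ref{lemma:parallel}, $X$
is weakly chainable.
\end{proof}

The characterization in Theorems~\ref{thm:ray} and~\ref{thm:plane} does not
extend to all continua. The dyadic solenoid is homogeneous, but it is not an
image of any plane continuum~\cite{Fort}, and in particular not of the
pseudo-arc. I have no description of homogeneous images in general, and I
leave the following open.

\begin{question}
Is every homogeneous image that lies in the plane weakly chainable?
\end{question}

\begin{thebibliography}{99}

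\bibitem{Anc} F. D. Ancel, An alternative proof and applications of a theorem
of E. G. Effros, \emph{Michigan Math. J.} 34 (1987), 39--55.

\bibitem{Bel} D. P. Bellamy, Weak chainability of pseudocones, \emph{Proc.
Amer. Math. Soc.} 48 (1975), 476--478.

\bibitem{Bing48} R. H. Bing, A homogeneous indecomposable plane continuum,
\emph{Duke Math. J.} 15 (1948), 729--742.

\bibitem{Bing51a} R. H. Bing, Concerning hereditarily indecomposable
continua, \emph{Pacific J. Math.} 1 (1951), 43--51.

\bibitem{Bing51b} R. H. Bing, Higher-dimensional hereditarily indecomposable
continua, \emph{Trans. Amer. Math. Soc.} 71 (1951), 267--273.

\bibitem{BPSS} J. P. Boro\'nski, D. R. Prier, M. Smith and F. Sturm,
Continuously homogeneous hereditarily indecomposable continua are tree-like,
arXiv:2606.25563 (2026).

\bibitem{CC} J. H. Case and R. E. Chamberlin, Characterizations of tree-like
continua, \emph{Pacific J. Math.} 10 (1960), 73--84.

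\bibitem{Cook} H. Cook, Continua which admit only the identity mapping onto
non-degenerate subcontinua, \emph{Fund. Math.} 60 (1967), 241--249.

\bibitem{Eff} E. G. Effros, Transformation groups and $C^*$-algebras,
\emph{Ann. of Math.} 81 (1965), 38--55.

\bibitem{Eil} S. Eilenberg, Ordered topological spaces, \emph{Amer. J. Math.}
63 (1941), 39--45.

\bibitem{Fea} L. Fearnley, Characterizations of the continuous images of the
pseudo-arc, \emph{Trans. Amer. Math. Soc.} 111 (1964), 380--399.

\bibitem{Fort} M. K. Fort, Jr., Images of plane continua, \emph{Amer. J.
Math.} 81 (1959), 541--546.

\bibitem{HO16} L. C. Hoehn and L. G. Oversteegen, A complete classification
of homogeneous plane continua, \emph{Acta Math.} 216 (2016), 177--216;
arXiv:1409.6324.

\bibitem{HO20} L. C. Hoehn and L. G. Oversteegen, A complete classification
of hereditarily equivalent plane continua, \emph{Adv. Math.} 368 (2020).

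\bibitem{Kur} K. Kuratowski, \emph{Topology}, Volume II, Academic Press,
1968.

\bibitem{Lel} A. Lelek, On weakly chainable continua, \emph{Fund. Math.} 51
(1962), 271--282.

\bibitem{Lew} W. Lewis, Continuum theory problems, \emph{Topology Proc.} 8
(1983), 361--394.

\bibitem{Mio} J. Mioduszewski, A functional conception of snake-like
continua, \emph{Fund. Math.} 51 (1962), 179--189.

\bibitem{Nad} S. B. Nadler, Jr., \emph{Continuum Theory: An Introduction},
Marcel Dekker, 1992.

\bibitem{OT} L. G. Oversteegen and E. D. Tymchatyn, Plane strips and plane
continua I, \emph{Houston J. Math.} 8 (1982).

\bibitem{Pra} J. R. Prajs, Thirty open problems in the theory of homogeneous
continua, in \emph{Open Problems in Topology II}, Elsevier, 2007.

\bibitem{Rog} J. T. Rogers, Jr., Homogeneous hereditarily indecomposable
continua are tree-like, \emph{Houston J. Math.} 8 (1982), 421--428.

\bibitem{SZ} R. Sikorski and K. Zarankiewicz, On uniformization of functions
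(I), \emph{Fund. Math.} 41 (1955), 339--344.

\bibitem{War} Z. Waraszkiewicz, Sur un probl\`eme de M. H. Hahn, \emph{Fund.
Math.} 22 (1934), 180--205.

\end{thebibliography}

\end{document}
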